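\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PoAT}{\mathrm{PoA}_{\mathrm{tree}}}

\title{The Price of Anarchy of Stable Trees\\ in the Network Creation Game Is Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Many communication networks are built without a central planner. In the network creation game of Fabrikant et al., each of $n$ agents buys edges at a price $\alpha$ and wants to be close to all other agents. If edges are expensive, then every equilibrium is a tree, so the quality of stable trees determines the Price of Anarchy. Fabrikant et al.\ showed in 2003 that their worst-case ratio to the optimum lies between $3$ and $5$. Bil\`o and Lenzner later lowered the upper bound to $3.83$.

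We close this gap by showing that every stable tree costs less than three times the optimum. Moreover, we determine how the value $3$ is approached. For $\alpha=an$ and large $n$, the worst-case ratio is $3-\lambda/(a+2)$, up to an error which is exponentially small in $a$. Here $\lambda\in(2,\frac83]$ is an explicit piecewise linear function of the fractional part of $a$, and only exponentially short intervals next to its jumps are excluded. Our bounds carry over to all equilibria for $\alpha>2n$.
\end{abstract}

\section{Introduction}
The Internet and many social networks emerge from the decisions of their participants. Each of them pays for a few connections and profits from the connections paid for by everybody else. A basic question is how much worse such a network can be than a centrally designed one. The classical model for this question is the \emph{network creation game} of Fabrikant et al.~\cite{FLM03}, in which agents buy edges at a fixed price $\alpha$ and minimize the sum of their expenses and their distances to the others.

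Trees have been central to this game from the start. Fabrikant et al.\ proved that an equilibrium which is a tree costs less than five times the optimum, and they gave trees for which the ratio tends to three. This motivated the \emph{tree conjecture}, which in its current form states that all equilibria are trees if $\alpha>n$. A long line of work has established it for $\alpha>2n$~\cite{DV24}. Hence, for high prices the Price of Anarchy is a question about trees only, but its exact value has remained open.

This paper determines that value. We find the best possible constant, which is $3$, and the second-order term. The latter turns out to depend discontinuously on the fractional part of $\alpha/n$.

\subsection{Model, Definitions and Notation}
There is a set $V$ of $n\geq 2$ agents and an edge price $\alpha>0$. A strategy of agent $v$ is a set $S_v\subseteq V\setminus\{v\}$, and we say that $v$ \emph{buys} the edge $vu$ if $u\in S_v$. A strategy profile induces the undirected graph on $V$ formed by all bought edges. Let $d(u,v)$ be the distance in this graph, which is infinite between different components, and let $D(v)=\sum_{x\in V}d(v,x)$. The \emph{cost} of $v$ is $\alpha|S_v|+D(v)$, and the \emph{social cost} $\SC$ is the sum of the costs of all agents.

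A profile is an \emph{equilibrium} if no agent can lower her cost by changing her strategy. In an equilibrium no edge is bought by both of its endpoints. A \emph{stable tree} is an equilibrium which induces a tree. Its social cost is
\[
\SC=\alpha(n-1)+\sum_{v\in V}D(v).
\]
For $\alpha\geq 2$, a star whose center buys all edges is stable and has the minimum social cost~\cite{FLM03}
\[
\OPT=(n-1)(\alpha+2n-2).
\]
The \emph{Price of Anarchy}~\cite{KP99}, denoted by $\PoA(n,\alpha)$, is the maximum of $\SC/\OPT$ over all equilibria. The maximum over all stable trees is denoted by $\PoAT(n,\alpha)$. We consider these ratios only for $\alpha\geq 2$, since for smaller prices the Price of Anarchy is at most $\frac43$~\cite{FLM03}.

Throughout the paper we write
\[
\alpha=an,\qquad a=m+\theta,\qquad\text{with an integer $m\geq 0$ and }\theta\in(0,1].
\]
In particular, $\theta=1$ if $a$ is an integer. Our bounds use the functions
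\[
\mu(\theta)=\begin{cases}
0&\text{if }0<\theta\leq\frac23,\\
\theta/3&\text{if }\frac23<\theta\leq\frac34,\\
\theta/2&\text{if }\frac34<\theta\leq 1,
\end{cases}
\qquad\text{and}\qquad
\lambda(\theta)=2+\theta-\mu(\theta).
\]
Note that $2<\lambda(\theta)\leq\frac83$. Let $\theta_0\in\{0,\frac23,\frac34\}$ be the left endpoint of the interval in this definition which contains $\theta$. We write $z^+=\max\{z,0\}$.

A \emph{centroid} of a tree $C$ is a vertex $u$ such that every component of $C-u$ has at most $|C|/2$ vertices. It is well known that every tree has a centroid, and that the centroids are exactly the vertices minimizing $\sum_{x\in C}d(u,x)$.

We always root the tree $T$ induced by a profile at a centroid $r$. Let $T_v$ be the subtree rooted at $v$, let $n_v$ be its number of vertices, and let $h(v)=d(r,v)$ be the \emph{depth} of $v$. Thus $n_v\leq n/2$ for all $v\neq r$. The path from the root to $v$ is denoted by $r=v_0,v_1,\dots,v_{h(v)}=v$, and the \emph{load} of $v$ is
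\[
L(v)=\frac1n\sum_{i=1}^{h(v)}n_{v_i}.
\]
A \emph{branch} is a subtree $T_c$ rooted at a child $c$ of $r$, and its \emph{share} is $n_c/n$. The branch is \emph{inward} if $c$ buys the edge $cr$, and \emph{outward} if $r$ buys it.

Let $h(v,x)$ be the depth of the lowest common ancestor of $v$ and $x$. For $1\leq i\leq h(v)$ we have $h(v,x)\geq i$ if and only if $x\in T_{v_i}$. Therefore
\begin{equation}\label{eq:load}
\sum_{x\in V}\min\{h(v,x),j\}=\sum_{i=1}^{j}n_{v_i}\quad\text{for }0\leq j\leq h(v),
\qquad
\sum_{x\in V}h(v,x)=nL(v).
\end{equation}
Moreover,
\begin{equation}\label{eq:dist}
d(v,x)=h(v)+h(x)-2h(v,x),
\end{equation}
and summing over all ordered pairs yields
\begin{equation}\label{eq:total}
\sum_{v\in V}D(v)=2n\sum_{v\in V}\bigl(h(v)-L(v)\bigr).
\end{equation}

\subsection{Related Work}
We focus on the original game with sums of distances.

Fabrikant et al.~\cite{FLM03} obtained their bound of $5$ by letting a deep agent buy an edge to a centroid. Their lower bound uses complete trees of large degree in which parents buy the edges to their children. The work closest to ours is by Bil\`o and Lenzner~\cite{BL18}. They analyzed stable trees via centroids of subtrees, lowered the constant to $3.83$, and gave an upper bound of the form $3+O(n/\alpha)$. We use both the deviation of~\cite{FLM03} and the centroid approach of~\cite{BL18}. The fact that stability under swaps forces subtree sizes to halve also underlies the logarithmic diameter bound for trees of Mihal\'ak and Schlegel~\cite{MS12}. Lenzner~\cite{L12} showed that a tree is stable as soon as no agent gains by buying, deleting or swapping a single edge. Our Lemma~\ref{lem:criterion} is an easy variant of this result.

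Albers et al.~\cite{AEE14} proved that all equilibria are trees for $\alpha\geq 12n\lceil\log_2 n\rceil$. The threshold was lowered to $273n$~\cite{MS13}, $65n$~\cite{MMM15}, $17n$~\cite{AM17}, $4n-13$~\cite{BL18} and $3n-3$~\cite{DV22}. Finally, Dippel and Vetta~\cite{DV24} proved that every equilibrium is a tree if $\alpha>2n$. Equilibria with cycles exist for $\alpha=n-3$~\cite{MMM15}.

For every fixed $\varepsilon>0$, the Price of Anarchy is bounded by a constant if $\alpha<n^{1-\varepsilon}$~\cite{DHMZ12} or $\alpha>(1+\varepsilon)n$~\cite{AM19}. Very recently, Alimi et al.~\cite{ABGL26} showed that it is unbounded between these two ranges.

\subsection{Our Contribution}
We prove that $\PoAT(n,\alpha)<3$ for all $n\geq2$ and $\alpha\geq2$. By the lower bound of~\cite{FLM03}, the constant cannot be improved. See Table~\ref{tbl:results} for an overview.

\begin{table}[h]
\centering
\small
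\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lll@{}}
\toprule
&Lower bound&Upper bound\\
\midrule
$\sup\PoAT$, previously&$3$ (\cite{FLM03})&$5$ (\cite{FLM03}), $3.83$ (\cite{BL18})\\
$\sup\PoAT$, this paper&&$3$ (Cor.~\ref{cor:three})\\
$\PoA(n,an)$ for $a>15$&$3-\frac{5}{a+2}$ (Cor.~\ref{cor:all})&$3-\frac{2}{a+2}$ (Cor.~\ref{cor:all})\\
$\PoA(n,an)$, refined&$3-\frac{\lambda(\theta)+24\cdot2^{-m/2}}{a+2}$ (Cor.~\ref{cor:all})&$3-\frac{\lambda(\theta)}{a+2}$ (Cor.~\ref{cor:all})\\
\bottomrule
\end{tabular}
\caption{Overview of the bounds. In the last two rows $a=m+\theta$ is fixed and $n\to\infty$. The refined lower bound holds if $m\geq14$ and $\theta-\theta_0>2^{4-m/2}$.}
\label{tbl:results}
\end{table}

The new ingredient is to account for every agent separately through her load. A large load allows an agent to sit deeper in the tree, because it makes a shortcut less attractive. By~\eqref{eq:total}, the same load reduces her contribution to the social cost. Since depths are integers and the loads in different branches constrain each other, we obtain an optimization problem over the shares of the branches. We solve it exactly, which gives the function $\lambda$.

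For the lower bound we realize the optimal solutions by stable trees with two, three or five branches. Their degrees are read off from Engel expansions of the desired loads. Together with~\cite{DV24}, this determines the Price of Anarchy of the whole game for high edge prices.

\section{Equilibrium Properties of Trees}
We begin with an observation that applies to every profile inducing a tree $T$. A deviation of agent $v$ changes only edges at $v$, and a shortest path from $v$ never returns to $v$. Hence, her distances to a component $C$ of $T-v$ depend only on the edges between $v$ and $C$, and she can optimize each component separately. If her only edge into $C$ ends in $u$, then her distances to $C$ sum up to $|C|+\sum_{x\in C}d(u,x)$. So, in a stable tree,
\begin{equation}\label{eq:centroid}
\text{if $v$ buys $vu$, then $u$ is a centroid of the component of $T-v$ containing $u$.}
\end{equation}

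\subsection{Necessary Conditions}
Property~\eqref{eq:centroid} limits the shares of the branches and the loads inside them.

\begin{lemma}\label{lem:structure}
Consider a stable tree and a branch of share $\tau$.
\begin{itemize}
\item[i)] If the branch is outward, then $L(v)<2\tau$ for all its vertices $v$.
\item[ii)] If the branch is inward, then $L(v)<3\tau$ for all its vertices $v$, and every other branch has share at most $(1-\tau)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
First, we show that every edge not incident to $r$ is bought by the parent. Assume that $u$ buys the edge to her parent $p\neq r$. By~\eqref{eq:centroid}, $p$ is a centroid of $T-T_u$. However, removing $p$ from this tree leaves a component with $n-n_p\geq n/2>(n-n_u)/2$ vertices, a contradiction.

If the edge to $u$ is bought by her parent, then $u$ is a centroid of $T_u$. Thus $n_w\leq n_u/2$ for every child $w$ of $u$. Now let $v$ be a vertex of the branch, so that $n_{v_1}=\tau n$. If the branch is outward, then $n_{v_{i+1}}\leq n_{v_i}/2$ for all $1\leq i<h(v)$, and hence $L(v)<2\tau$. If it is inward, then the same inequality holds for $i\geq2$. As the subtree at depth $2$ has fewer than $\tau n$ vertices, we get $L(v)<\tau+2\tau$.

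Finally, if the branch $T_c$ is inward, then $r$ is a centroid of $T-T_c$. This tree has $(1-\tau)n$ vertices, and the other branches are the components obtained by removing $r$ from it.
\end{proof}

\noindent Next, we relate the depth of an agent to her load.

\begin{lemma}\label{lem:depth}
In a stable tree, $h(v)\leq a+1+2L(v)$ for every agent $v$.
\end{lemma}

\begin{proof}
The claim is trivial if $h(v)\leq1$. Otherwise, let $v$ buy the additional edge $vr$. Afterwards her distance to each $x$ is at most $1+h(x)$. By~\eqref{eq:load} and~\eqref{eq:dist}, she saves at least
\[
\sum_{x\in V}\bigl(d(v,x)-1-h(x)\bigr)=n\bigl(h(v)-1-2L(v)\bigr).
\]
Since the tree is stable, this is at most $\alpha=an$.
\end{proof}

\subsection{Sufficient Conditions}
The \emph{benefit} of an additional edge $vt$ for agent $v$ is
\[
B(v,t)=\sum_{x\in V}\bigl(d(v,x)-1-d(t,x)\bigr)^+.
\]
The following criterion suffices for our constructions.

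\begin{lemma}\label{lem:criterion}
Consider a profile which induces a tree $T$ and in which every edge is bought once. It is an equilibrium if the following conditions hold.
\begin{itemize}
\item[i)] Whenever $v$ buys $vu$, the vertex $u$ is a centroid of the component $C$ of $T-v$ containing $u$, and $\sum_{x\in C}d(u,x)\leq\alpha$.
\item[ii)] $B(v,t)\leq\alpha$ for all distinct $v$ and $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an agent $v$ and a component $C$ of $T-v$, and let $u$ be the neighbor of $v$ in $C$.

If $u$ buys the edge $uv$, then $v$ can only add edges into $C$. Adding $k$ edges costs $k\alpha$. It saves at most the sum of their benefits, which is at most $k\alpha$.

If $v$ buys the edge, then she needs at least one edge into $C$. Among single edges, $vu$ is optimal because $u$ is a centroid. Two or more edges cost at least $\alpha$ more than one. They save at most $\sum_{x\in C}d(u,x)\leq\alpha$, since every vertex of $C$ remains at distance at least $1$ from $v$.
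\end{proof}

\noindent Lemma~\ref{lem:depth} considers only an edge to the root. We now show that no other edge is much better.

\begin{lemma}\label{lem:benefit}
Let $T$ be a tree rooted at a centroid in which all loads are at most $\frac32$. Let $w\in T_v$, and let $j\geq0$ be an integer with $h(w)\geq2j+4$. Then, for every $t$,
\[
B(v,t)\leq\bigl(h(w)-1\bigr)n-2\sum_{i=1}^{j}n_{w_i}.
\]
\end{lemma}

\begin{proof}
Let $e=\min\{h(t),3\}$. All proper subtrees have at most $n/2$ vertices, so $L(t)\leq h(t)/2$. Together with $L(t)\leq\frac32$, this gives $2L(t)\leq e$. By~\eqref{eq:dist}, every $x$ satisfies
\[
\bigl(d(v,x)-1-d(t,x)\bigr)^+\leq\bigl(h(v)-1-e-2h(v,x)\bigr)^++2h(t,x).
\]
The first term on the right is zero if $x\in T_v$. Otherwise $h(v,x)=h(w,x)$. In both cases this term is at most
\[
\bigl(h(w)-1-e-2h(w,x)\bigr)^+\leq h(w)-1-e-2\min\{h(w,x),j\},
\]
where we used $h(w)-1-e\geq2j$. Summing over $x$ and applying~\eqref{eq:load}, we obtain
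\[
B(v,t)\leq\bigl(h(w)-1-e\bigr)n-2\sum_{i=1}^jn_{w_i}+2nL(t).
\]
The claim follows from $2L(t)\leq e$.
\end{proof}

\section{Price of Anarchy}
We first bound the social cost of all stable trees and then construct trees that almost attain this bound.

\subsection{Upper Bound}
Define the \emph{level} of an agent $v$ as the integer $\ell(v)=h(v)-m-1$. In a stable tree, Lemma~\ref{lem:depth} states that
\begin{equation}\label{eq:level}
L(v)\geq\frac{\ell(v)-\theta}{2}.
\end{equation}
All shares are at most $\frac12$, so all loads are below $\frac32$ by Lemma~\ref{lem:structure}. Hence all levels are at most $3$. Let $N_3$ be the number of agents of level $3$, and let $N_1$ be the number of agents of level at most $1$. The key step is to show that agents of level $3$ must be largely offset by agents of low level.

\begin{lemma}\label{lem:surplus}
In every stable tree, $N_3-N_1\leq\mu(\theta)n$.
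\end{lemma}

\begin{proof}
We may assume that there is an agent of level $3$. By~\eqref{eq:level}, her load is at least $(3-\theta)/2\geq1$. By Lemma~\ref{lem:structure}, she lies in an inward branch $A$ whose share $\tau$ satisfies
\begin{equation}\label{eq:tau}
\frac13\leq\frac{3-\theta}{6}<\tau\leq\frac12.
\end{equation}
Any other branch has a share $\tau'\leq(1-\tau)/2<\frac13$. Its loads are thus below $1$, and it contains no agent of level $3$. If this branch is inward, then applying Lemma~\ref{lem:structure} to it gives $\tau\leq(1-\tau')/2$, that is,
\begin{equation}\label{eq:inward}
\tau'\leq1-2\tau.
\end{equation}

Call a branch other than $A$ \emph{deep} if it contains an agent of level $2$. By~\eqref{eq:level}, such an agent has load at least $1-\theta/2$. Let $\gamma$ be the total share of the deep branches. All agents outside $A$ and outside the deep branches, including the root, have level at most $1$. Therefore $N_3\leq\tau n$ and $N_1\geq(1-\tau-\gamma)n$, which yields
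\begin{equation}\label{eq:surplus}
\frac{N_3-N_1}{n}\leq\min\{\tau,\;2\tau-1+\gamma\}.
\end{equation}
If there is no deep branch, then the right-hand side is at most $0$ and we are done. Otherwise, we distinguish two cases.

\textbf{Case 1.} Assume that $\tau\leq\theta/2$. Then~\eqref{eq:tau} gives $(3-\theta)/6<\theta/2$, so $\theta>\frac34$. By~\eqref{eq:surplus}, we get $(N_3-N_1)/n\leq\theta/2=\mu(\theta)$.

\textbf{Case 2.} Assume that $\tau>\theta/2$. In an outward branch of share $\tau'$, all loads are below $2\tau'\leq1-\tau<1-\theta/2$. Hence every deep branch is inward. By Lemma~\ref{lem:structure}, \eqref{eq:inward} and~\eqref{eq:tau}, its share $\tau'$ satisfies
\[
\frac{2-\theta}{6}<\tau'\leq1-2\tau<\frac\theta3.
\]
Comparing the outer terms shows that $\theta>\frac23$. Moreover, three deep branches would have a total share above $1-\theta/2>1-\tau$, which is impossible. Thus $\gamma\leq2(1-2\tau)$, and~\eqref{eq:surplus} gives $(N_3-N_1)/n\leq1-2\tau<\theta/3\leq\mu(\theta)$.
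\end{proof}

\noindent We are now ready to bound the social cost.

\begin{theorem}\label{thm:upper}
Every stable tree satisfies
\[
\SC\leq(n-1)(3\alpha+2n)+\bigl(4-\lambda(\theta)\bigr)n^2.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:level}, every agent $v$ satisfies
\[
h(v)-L(v)=a+1+\ell(v)-\theta-L(v)\leq a+1+\frac{\ell(v)-\theta}{2}.
\]
We use this for $v\neq r$, since the root contributes $0$ to~\eqref{eq:total}. As $\theta\leq1$, Lemma~\ref{lem:surplus} gives
\[
\sum_{v\neq r}\bigl(\ell(v)-\theta\bigr)\leq\sum_{v\in V}\bigl(\max\{\ell(v),1\}-\theta\bigr)=(2-\theta)n+N_3-N_1\leq\bigl(4-\lambda(\theta)\bigr)n.
\]
Hence, by~\eqref{eq:total},
\[
\sum_{v\in V}D(v)\leq2n(n-1)(a+1)+\bigl(4-\lambda(\theta)\bigr)n^2.
\]
Adding the price $\alpha(n-1)$ of the edges completes the proof.
\end{proof}

\begin{corollary}\label{cor:three}
For all $n\geq2$ and $\alpha\geq2$ we have $\PoAT(n,\alpha)<3$.
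\end{corollary}

\begin{proof}
For $n\geq5$ we have $(4-\lambda(\theta))n^2<2n^2\leq(n-1)(4n-6)$. Thus Theorem~\ref{thm:upper} gives $\SC<(n-1)(3\alpha+6n-6)=3\cdot\OPT$. For $n\leq4$ all distances are at most $3$, so $\SC\leq(n-1)(\alpha+3n)<3\cdot\OPT$.
\end{proof}

\subsection{Lower Bound}
In this section $a$ is fixed and $n$ tends to infinity. The $O(\cdot)$ and $o(\cdot)$ terms may depend on $a$.

To match Theorem~\ref{thm:upper}, inequality~\eqref{eq:level} has to be almost tight for almost all agents. Hence we need branches whose leaves have a prescribed load. We obtain them from the classical Engel expansion~\cite{E13}.

\begin{lemma}\label{lem:engel}
For every $y\in(0,1]$ there are integers $k_1,k_2,\ldots\geq2$ with $y=\sum_{i\geq1}\frac{1}{k_1\cdots k_i}$.
\end{lemma}

\begin{proof}
Choose $k_1\geq2$ with $\frac1{k_1}<y\leq\frac1{k_1-1}$. Then $y=(1+y')/k_1$, where $y'=k_1y-1\in(0,1]$. Repeat this with $y'$. After $i$ steps the remainder is at most $2^{-i}$.
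\end{proof}

\noindent Fix a share $\tau\in(0,\frac12]$, a depth $H\geq4$ and a \emph{target load} $\sigma$. We call $\sigma$ \emph{admissible} for an outward branch if $\tau<\sigma\leq2\tau$, and for an inward branch if $2\tau<\sigma\leq3\tau$. For an admissible $\sigma$, we build a branch $T_c$ with $\tau n+O(1)$ vertices as follows.

For an outward branch, let $y=\sigma/\tau-1$ and call $c$ the \emph{top} of the branch. For an inward branch, let $y=\sigma/\tau-2$, give $c$ a single child, and call this child the top. Let $k_1,k_2,\ldots$ be the integers from Lemma~\ref{lem:engel}. The descendants of the top are divided as evenly as possible among $k_1$ child subtrees. In each of them, the descendants of its root are divided as evenly as possible among $k_2$ child subtrees, and so on. We stop at depth $H-1$, where all remaining descendants of a vertex become its children. Every edge is bought by the parent, except that $c$ buys $cr$ in an inward branch.

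\begin{lemma}\label{lem:branch}
For all sufficiently large $n$, this branch has the following properties.
\begin{itemize}
\item[i)] If the edge to $u$ is bought by her parent, then $u$ is a centroid of $T_u$.
\item[ii)] All leaves have depth $H$, and all but $O(1)$ vertices are leaves.
\item[iii)] Every leaf $w$ satisfies $L(w)\leq\sigma+o(1)$ and, for $1\leq j<H$,
\[
\frac1n\sum_{i=1}^jn_{w_i}\geq\sigma-2^{1-j}-o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The number of vertices of depth less than $H$ does not depend on $n$, and their subtrees have linear size. This gives ii). A vertex $u$ as in i) is the top or one of its descendants. Each of its child subtrees has at most $\lceil(n_u-1)/2\rceil\leq n_u/2$ vertices, which gives i).

For iii), let $(t_1,t_2,\ldots)$ be the infinite sequence
\[
\Bigl(\tau,\frac{\tau}{k_1},\frac{\tau}{k_1k_2},\ldots\Bigr)
\qquad\text{or}\qquad
\Bigl(\tau,\tau,\frac{\tau}{k_1},\frac{\tau}{k_1k_2},\ldots\Bigr)
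\]
for an outward or an inward branch, respectively. In both cases $\sum_{i\geq1}t_i=\sigma$ and $t_i\leq2^{1-i}$. By construction, $n_{w_i}=t_in+O(1)$ for $i<H$, and $n_{w_H}=1$. Both estimates follow, since $\sum_{i>j}t_i\leq2^{1-j}$.
\end{proof}

\noindent It remains to combine such branches according to the extremal cases of Lemma~\ref{lem:surplus}.

\begin{theorem}\label{thm:lower}
Let $a=m+\theta$ with $m\geq14$ and $\theta-\theta_0>2^{4-m/2}$. For all sufficiently large $n$, there is a profile inducing a tree which is an equilibrium for every price of at least $an$ and which satisfies
\[
\sum_{v\in V}D(v)\geq\bigl(2a+6-\lambda(\theta)-24\cdot2^{-m/2}-o(1)\bigr)n^2.
\]
\end{theorem}

\begin{proof}
Let $\eta=2^{3-m/2}$ and $\rho=\theta-2\eta$, so that $\theta_0<\rho<\theta$. A \emph{branch of level} $\ell\in\{1,2,3\}$ is a branch as in Lemma~\ref{lem:branch} with depth $H=m+1+\ell$ and target load
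\[
\sigma_\ell=\frac{\ell-\rho}{2}=\frac{\ell-\theta}{2}+\eta.
\]
We attach the branches listed in Table~\ref{tbl:branches} to a root $r$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lcclc@{}}
\toprule
Range of $\rho$&Number of branches&Type&Share&Level\\
\midrule
$(0,\frac23)$&2&outward&$1/2$&2\\
\midrule
$(\frac23,\frac34)$&1&inward&$(3-\rho)/6$&3\\
&2&inward&$\rho/3$&2\\
&2&outward&$(1-\rho)/4$&1\\
\midrule
$(\frac34,1)$&1&inward&$\rho/2$&3\\
&2&outward&$(2-\rho)/4$&2\\
\bottomrule
\end{tabular}
\caption{The branches of the three constructions.}
\label{tbl:branches}
\end{table}

In each range the shares sum up to $1$. We check that the target loads are admissible. In the first range, $\frac12<\sigma_2\leq1$. In the other two ranges, the target load of an outward branch is exactly twice its share. In the second range, $\sigma_3$ is exactly three times the share, and $2\rho/3<\sigma_2\leq\rho$ holds since $\frac23\leq\rho<\frac67$. In the third range, $\rho<\sigma_3\leq3\rho/2$ holds since $\frac34\leq\rho<1$.

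An inward branch of share $\tau$ gets $\lfloor\tau n\rfloor$ vertices. The remaining vertices other than $r$ are divided as evenly as possible between the two outward branches. No branch has more than $n/2$ vertices, so $r$ is a centroid of the resulting tree $T$. We verify the conditions of Lemma~\ref{lem:criterion} for the price $an$. They then hold for every larger price as well.

\textbf{Condition i).} Edges bought by a parent end in centroids by Lemma~\ref{lem:branch}. For an inward branch $T_c$, we need that $r$ is a centroid of $T-T_c$. This means that $2n_{c'}+n_c\leq n$ for every other branch $T_{c'}$. In the third range this holds because $n_{c'}\leq\lceil(n-1-n_c)/2\rceil$. In the second range, first let $T_{c'}$ be the branch of level $3$. Then $T_c$ has level $2$, and
\[
2n_{c'}+n_c\leq\Bigl(2\cdot\frac{3-\rho}{6}+\frac\rho3\Bigr)n=n.
\]
Otherwise, the share of $T_{c'}$ is below $\frac14$ and that of $T_c$ is below $\frac7{18}$, so the inequality holds for large $n$.

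Now let $v$ buy the edge $vu$, and let $C$ be the component of $T-v$ containing $u$. Either $C=T_u$, or $u=r$ and $C=T-T_v$. Every inward branch has share greater than $\frac29$, so in both cases $|C|\leq7n/9$ for large $n$. All vertices of $C$ are within distance $m+4$ of $u$. As $m\geq14$, we get
\[
\sum_{x\in C}d(u,x)\leq\frac79(m+4)n\leq mn<an.
\]

\textbf{Condition ii).} The load of a vertex is at most the load of a leaf below it, and all target loads are below $\frac32$. Hence Lemma~\ref{lem:benefit} applies for large $n$. Let $j=\lfloor m/2\rfloor-1$. Then $2j+4\leq m+2$ and $2^{1-j}\leq2^{(5-m)/2}<\eta$.

Given $v$, choose a leaf $w\in T_v$, and let $\ell$ be the level of its branch. Then $h(w)=m+1+\ell\geq2j+4$. By Lemmas~\ref{lem:benefit} and~\ref{lem:branch}, every $t$ satisfies
\[
\frac{B(v,t)}{n}\leq m+\ell-2\sigma_\ell+2\cdot2^{1-j}+o(1)=a-2\bigl(\eta-2^{1-j}\bigr)+o(1).
\]
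This is less than $a$ for large $n$. Thus the profile is an equilibrium.

\textbf{Distances.} By Lemma~\ref{lem:branch}, a leaf $w$ in a branch of level $\ell$ satisfies
\[
h(w)-L(w)\geq m+1+\ell-\sigma_\ell-o(1)=a+1+\frac{\ell-\theta}{2}-\eta-o(1).
\]
The $O(1)$ other vertices contribute non-negative terms to~\eqref{eq:total}. By Table~\ref{tbl:branches}, the average level of the branches, weighted by their shares, is $2$, $2+\rho/3$ or $2+\rho/2$, depending on the range. In all cases it equals $2+\mu(\rho)\geq2+\mu(\theta)-\eta$. Therefore~\eqref{eq:total} yields
\[
\frac{1}{n^2}\sum_{v\in V}D(v)\geq2a+2+\bigl(2-\theta+\mu(\theta)\bigr)-3\eta-o(1)=2a+6-\lambda(\theta)-3\eta-o(1).
\]
Since $3\eta=24\cdot2^{-m/2}$, the theorem follows.
\end{proof}

\subsection{Arbitrary Equilibria}
For high edge prices, our bounds describe the Price of Anarchy of the game itself.

\begin{corollary}\label{cor:all}
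If $\alpha>2n$, then $\PoA(n,\alpha)<3$. Moreover, the following holds for fixed $a=m+\theta>2$.
\begin{itemize}
\item[i)] $\displaystyle\limsup_{n\to\infty}\PoA(n,an)\leq3-\frac{\lambda(\theta)}{a+2}$.
\item[ii)] If $m\geq14$ and $\theta-\theta_0>2^{4-m/2}$, then $\displaystyle\liminf_{n\to\infty}\PoA(n,an)\geq3-\frac{\lambda(\theta)+24\cdot2^{-m/2}}{a+2}$.
\item[iii)] If $a>15$, then $\displaystyle\liminf_{n\to\infty}\PoA(n,an)\geq3-\frac{5}{a+2}$.
\end{itemize}
\end{corollary}

\begin{proof}
For $\alpha>2n$ every equilibrium is a tree~\cite{DV24}, so $\PoA=\PoAT$. The first claim is then Corollary~\ref{cor:three}. For $\alpha=an$ we have $\OPT=(a+2-o(1))n^2$, and the edges of a tree cost $(a-o(1))n^2$. Hence i) follows from Theorem~\ref{thm:upper}, and ii) follows from Theorem~\ref{thm:lower}.

For iii), note that $m\geq15$. Apply Theorem~\ref{thm:lower} to the number $(m-1)+1$ in place of $a$. Its hypothesis holds since $2^{4-(m-1)/2}\leq\frac18<\frac14$. The resulting tree is stable at the price $an\geq mn$. As $\lambda(1)=\frac52$ and $m\geq a-1$, its distances sum up to at least
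\[
\Bigl(2m+6-\frac52-\frac3{16}-o(1)\Bigr)n^2\geq(2a+1)n^2
\]
for large $n$. Its social cost is thus at least $(3a+1-o(1))n^2$, which proves iii).
\end{proof}

\noindent For every fixed $\theta\in(0,1]$, the hypothesis of ii) holds once $m$ is large enough. Hence no value of the function $\lambda$ can be improved.

\section{Conclusion and Open Problems}
We have shown that stable trees lose less than a factor of $3$ against the optimum, which closes the gap left by Fabrikant et al. For high edge prices, we have also determined the second-order term of the Price of Anarchy.

Our upper bound uses only swaps of a single edge and the purchase of a single edge to the root. So it holds for every tree that is stable against these moves. It says nothing about equilibria with cycles, and we do not settle the tree conjecture. A proof of that conjecture would extend Corollary~\ref{cor:all} to all $\alpha>n$. An intermediate goal is to prove the bound of $3$ in this range directly. It also remains open to find the exact limit of $\PoAT(n,an)$ for small $a$, where only a few levels of the tree are available for adjusting the loads.

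\end{document}
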